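\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ghd}{\textsc{ghd}\xspace}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\DD}{D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
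\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Qubits Sent versus Qubits Received:\\ A Product Law for Gap-Hamming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classically, the Gap-Hamming-Distance problem (GHD) needs $\Omega(n)$ bits of
communication. Quantum protocols based on amplitude estimation need only about
$\sqrt n$ qubits, but they use many rounds and load the two players equally. We
determine, up to constant factors, how many rounds and how much communication
in each direction are needed when the players share entanglement. A protocol
in which Alice sends $a$ qubits and Bob sends $b$ qubits exists if and only if
$(a+1)(b+1)=\Omega(n)$. The lower bound allows any number of rounds, while the
upper bound uses just \emph{two messages}. In particular, the complexity of
GHD is $\Theta(n)$ with one message and $\Theta(\sqrt n)$ with two or more.

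The lower bound comes from an asymmetric Bernstein inequality for quantum
protocols. The protocol applies to every function of large margin. It encodes
an inner product in a geometric phase, and it avoids logarithmic overhead by
means of an entangled state that hides each player's action from the other.
\end{abstract}

\section{Introduction}

The cost of a two-party protocol is usually summarized by one number, the total
length of its messages. This number does not say how often the players
alternate, or which of them does the talking. We study both questions for
quantum protocols with prior entanglement. Call such a protocol an
\emph{$(a,b)$-protocol} if, over all rounds, Alice sends at most $a$ qubits and
Bob sends at most $b$.

\subsection{Gap-Hamming and What the Total Cost Leaves Out}

For $\sqrt n\le g\le n$ and $x,y\in\pmo^n$, the Gap-Hamming-Distance problem is
the partial function
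\[
  \ghd_{n,g}(x,y)=\begin{cases} 1, & \text{if } \ip xy\ge g,\\
                               -1, & \text{if } \ip xy\le -g.\end{cases}
\]
The central case is $g=\sqrt n$, which we write as $\ghd_n$. Indyk and
Woodruff~\cite{IW03} introduced it to prove data stream lower bounds. Its
classical complexity was shown to be $\Omega(n)$ first for one
message~\cite{IW03,Woo04}, then for constantly many~\cite{BC09,BCRVW10}, and
finally for any number~\cite{CR12}.

The quantum picture has been less complete. A lower bound of $\Omega(\sqrt n)$
follows from Razborov's work~\cite{Raz03}, and Brody and Chakrabarti observed an
upper bound of $O(\sqrt n\log n)$; see~\cite{BCRVW10}. That protocol simulates
quantum counting one query at a time~\cite{BCW98}, so it has about $\sqrt n$
rounds, with equal traffic in the two directions. This leaves open how much of
the speedup survives with few rounds, and how much survives when one player can
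say very little. Our main theorem answers both questions.

\begin{theorem}\label{thm:main}
There are absolute constants $c_0,C_0>0$ such that the following hold for all
$\sqrt n\le g\le n$ and all integers $a,b\ge0$.
\begin{enumerate}
\item[(i)] Every $(a,b)$-protocol for $\ghd_{n,g}$, with any number of
  messages, has $(a+1)(b+1)\ge c_0\,n^2/g^2$.
\item[(ii)] If $(a+1)(b+1)\ge C_0\,n^2/g^2$, then $\ghd_{n,g}$ has an
  $(a,b)$-protocol with at most two messages.
\end{enumerate}
\end{theorem}

Thus the classical \emph{sum} law $a+b=\Omega(n)$ for $\ghd_n$ becomes a
\emph{product} law. An opening message of $a\le\sqrt n$ qubits shortens the
reply by a factor of order $a$, and no further interaction can do better. By
teleportation, the same is true for classical messages with shared
entanglement.

\subsection{First Contribution: An Asymmetric Lower Bound Technique}

The generalized discrepancy and polynomial methods for quantum
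communication~\cite{Raz03,LS09,She11} bound the sum $a+b$. For $\ghd_n$ they
cannot exclude, say, $a=\log n$ and $b=\sqrt n\log n$. We give a version of the
polynomial method that treats the two directions differently. The following
statement is made precise in Theorem~\ref{thm:bernstein}.

\begin{theorem}\label{thm:bernstein-inf}
Run an $(a,b)$-protocol on random inputs whose coordinates have correlation
$\rho$. For $\rho$ bounded away from $0$ and $1$, the derivative of its
acceptance probability with respect to $\rho$ is $O(\sqrt{(a+1)(b+1)})$.
\end{theorem}

For classical protocols of cost $d$, the corresponding level-one Fourier bound
is $O(\sqrt d)$~\cite{GSTW23}. Matrix-valued hypercontractivity was brought to
one-way quantum communication by Ben-Aroya, Regev and de Wolf~\cite{BRW08}. Our
proof also applies a noise operator to matrix-valued functions. It does so with
a \emph{complex} noise rate, and in a Schatten norm whose exponent is of order
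$b/a$.

\subsection{Second Contribution: Two Messages Suffice}

A partial function $f$ with values in $\pmo$ has \emph{margin} at least $\eps$
if there are real unit vectors $u_x,v_y$ with $f(x,y)\ip{u_x}{v_y}\ge\eps$
wherever $f$ is defined. Such a function has a classical protocol of cost
$O(1/\eps^2)$~\cite{KNR99,LS09}. The vectors $x/\sqrt n$ and $y/\sqrt n$ show
that $\ghd_{n,g}$ has margin at least $g/n$. So part~(ii) of
Theorem~\ref{thm:main} is a special case of the next result, which is restated
as Theorem~\ref{thm:margin}.

\begin{theorem}\label{thm:margin-inf}
A function of margin $\eps$ has a two-message $(a,b)$-protocol as soon as
$(a+1)(b+1)$ exceeds a constant times $1/\eps^2$. In particular, two messages
of $O(1/\eps)$ qubits suffice.
\end{theorem}

Our protocol uses a great deal of entanglement. We suspect that some is
unavoidable, and we do not resolve this.

\begin{conjecture}
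Without prior entanglement, every two-message protocol for $\ghd_n$ uses
$\omega(\sqrt n)$ qubits.
\end{conjecture}

\paragraph{Comparison with Disjointness.}
Set disjointness also has classical complexity $\Theta(n)$ and quantum
complexity $\Theta(\sqrt n)$. For that problem, however, $r$-round quantum
protocols need $n/r$ qubits, up to polylogarithmic factors~\cite{BGKMT18}.
Theorem~\ref{thm:main} shows that Gap-Hamming obeys no such trade-off: the
entire speedup appears with the second message.

\section{Preliminaries}

All input sets are finite and all quantum registers are finite-dimensional. The
players share an arbitrary input-independent entangled state, which also
supplies shared randomness. The order and lengths of the messages are fixed in
advance. At the end, one designated player outputs a sign, and we say that the
protocol \emph{accepts} if this sign is $1$. A protocol for $f$ must be correct
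with probability at least $2/3$ wherever $f$ is defined.

For $\rho\in[-1,1]$, a \emph{$\rho$-correlated pair} is a pair of uniform signs
whose product has mean $\rho$. Let $\xi_\rho^n$ be the distribution on
$\pmo^n\times\pmo^n$ whose coordinates are independent $\rho$-correlated pairs.

We write $\HH$ for von Neumann entropy, $\DD(\cdot\|\cdot)$ for relative
entropy, and $\|\cdot\|_p$ for the Schatten $p$-norm. Entropies and $\log$ are
to base $2$. The Pauli matrices are $X,Y,Z$. The marginal of a pure state
$\Psi$ on a register $\sQ$ is $\Psi_\sQ$. Trace distance is half the trace norm
of the difference.

\subsection{Two Compression Theorems}

Each of our two messages is compressed by a known theorem. The first is due to
Jain, Radhakrishnan and Sen, and we recall its short proof.

\begin{fact}[Message compression~\cite{JRS05}]\label{fact:jrs}
Fix $\delta>0$. Let $\sigma$ be a state on $\sQ'$, and let $\{\Theta^x\}$ be
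pure states on $\sQ\sQ'$ with $\DD(\Theta^x_{\sQ'}\|\sigma)\le d$ for all $x$.
There is an entanglement-assisted protocol in which Alice, who knows $x$, sends
one message of $O_\delta(d+1)$ bits. Afterwards she holds $\sQ$, Bob holds
$\sQ'$, and their joint state is within trace distance $\delta$ of $\Theta^x$.
\end{fact}
\begin{proof}
The quantum substate theorem~\cite{JRS09} gives a state $\tau\preceq2^k\sigma$,
with $k=O_\delta(d+1)$, whose fidelity with $\Theta^x_{\sQ'}$ is as close to
$1$ as we require. The players share $O_\delta(2^k)$ purifications of $\sigma$.
On each one, Alice can make a measurement that succeeds with probability
$2^{-k}$ and then leaves a purification of $\tau$. She sends the index of the
first success. By Uhlmann's theorem, an operation on her side turns that copy
into a state close to $\Theta^x$.
\end{proof}

The second is quantum state redistribution~\cite{DY08}, with an explicit error
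term.

\begin{fact}[State redistribution~\cite{BCT16,TCR09}]\label{fact:qsr}
Fix $\delta>0$. Let $\Omega$ be a pure state on $\sR\sS\sT\sC$, where $\sC$ is
a qubit. In each of $N$ copies of $\Omega$, a sender holds $\sS\sC$ and a
receiver holds $\sT$. There is an entanglement-assisted protocol, not acting on
the registers $\sR$, that moves all the registers $\sC$ to the receiver with
one message of at most
\[
  \tfrac N2\big(\HH(\sC|\sS)+\HH(\sC|\sT)\big)+O_\delta(\sqrt N)
\]
qubits. The final state, including the registers $\sR$, is within trace
distance $\delta$ of $\Omega^{\otimes N}$. The implied constant depends only on
$\delta$.
\end{fact}

Indeed, Berta, Christandl and Touchette~\cite{BCT16} achieve the cost
$\frac12\HH^{\delta'}_{\max}(\sC^N|\sT^N)
-\frac12\HH^{\delta'}_{\min}(\sC^N|\sT^N\sR^N)+O_\delta(1)$, where $\delta'$
depends only on $\delta$. The asymptotic equipartition property
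of~\cite[Theorem~9]{TCR09} and entropy duality turn this into the stated bound.
The error term in that theorem depends on the dimension of $\sC$ but not on the
other dimensions, which will matter to us. The theorem requires $N$ to exceed a
constant depending on $\delta$; for smaller $N$, send the qubits directly.

\section{A Bernstein Inequality for Protocols}

We begin with the lower bound.

\begin{theorem}[Precise restatement of Theorem~\ref{thm:bernstein-inf}]
\label{thm:bernstein}
Let $h(\rho)$ be the probability that an $(a,b)$-protocol accepts an input drawn
from $\xi^n_\rho$. Then, for $0<\rho<1$,
\[
  |h'(\rho)|\le\frac{7\sqrt{(a+1)(b+1)}}{\rho\ln(1/\rho)}\,.
\]
\end{theorem}

The function $h$ is a polynomial, and we will bound it at complex arguments.
Let $G$ be a function from $\pmo^n$ to square complex matrices, with Fourier
expansion $G(x)=\sum_S\widehat G(S)\prod_{i\in S}x_i$. For $z\in\mathbb C$, let
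$T_zG$ be obtained by multiplying each $\widehat G(S)$ by $z^{|S|}$. If
$(x,y)\sim\xi_\rho^n$, then $T_\rho G(y)=\E[G(x)\mid y]$.

Our first lemma is an instance of the optimal angle of analyticity for
diffusion semigroups. This is due to Liskevich and Perelmuter~\cite{LP95} for
scalar functions and to Kriegler~\cite{Kri11} in a noncommutative setting. We
need only even exponents, for which there is a short direct proof.

\begin{lemma}\label{lem:sector}
Let $m\ge1$ be an integer and let $\theta=\arccos(1-1/m)$. If
$|\arg w|\le\theta$, then, for uniform $x$,
\[
  \E\|T_{e^{-w}}G(x)\|_{2m}^{2m}\le\E\|G(x)\|_{2m}^{2m}\,.
\]
\end{lemma}
\begin{proof}
Put $J(W)=(WW^*)^{m-1}W$. Let $\mathcal S$ be the closed convex cone of complex
numbers whose argument is at most $\pi/2-\theta=\arcsin(1-1/m)$ in absolute
value. We first show that, for all matrices $W,W'$,
\begin{equation}\label{eq:cone}
  \tr\big[(J(W)-J(W'))^*(W-W')\big]\in\mathcal S\,.
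\end{equation}
Write $\Delta=W-W'$ and integrate along the segment from $W'$ to $W$. As
$\mathcal S$ is closed under conjugation, it is enough to show that
$\tr(\Delta^*\dot J)\in\mathcal S$, where $\dot J$ is the derivative of $J$ in
the direction $\Delta$ at an arbitrary matrix $S$. Since $J(USV)=UJ(S)V$ for
unitary $U$ and $V$, we may take $S$ diagonal with entries $s_j\ge0$. Then
\[
  \dot J=\sum_{l=0}^{m-1}S^{2l}\Delta S^{2m-2l-2}
        +\sum_{l=0}^{m-2}S^{2l+1}\Delta^*S^{2m-2l-3}\,,
\]
so that
\begin{equation}\label{eq:two-sums}
  \tr(\Delta^*\dot J)=\sum_{j,k}\lambda_{jk}|\Delta_{jk}|^2
   +\sum_{j,k}\gamma_{jk}\overline{\Delta_{jk}}\,\overline{\Delta_{kj}}\,.
\end{equation}
Here, with $e_l=s_j^{2l}s_k^{2m-2l-2}$, we have
$\lambda_{jk}=\sum_{l=0}^{m-1}e_l$ and
$\gamma_{jk}=\gamma_{kj}=\sum_{l=0}^{m-2}\sqrt{e_le_{l+1}}$. The sequence
$(e_l)$ is convex, so $\lambda_{jk}\le m(e_0+e_{m-1})/2$. By the AM--GM
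inequality,
\[
  \gamma_{jk}\le\lambda_{jk}-\tfrac12(e_0+e_{m-1})\le(1-1/m)\lambda_{jk}\,.
\]
Hence the second sum in~\eqref{eq:two-sums} has modulus at most $1-1/m$ times
the first, which is nonnegative. This proves~\eqref{eq:cone}.

Now let $G_t=T_{e^{-tw}}G$, and let $x^i$ be $x$ with its $i$th coordinate
flipped. Then $\frac{d}{dt}G_t(x)=-\frac w2\sum_i(G_t(x)-G_t(x^i))$. The
differential of $\|W\|_{2m}^{2m}$ is $2m\re\tr(J(W)^*dW)$. Pairing $x$ with
$x^i$ gives
\[
  \frac{d}{dt}\E\|G_t(x)\|_{2m}^{2m}
  =-\frac m2\sum_{i=1}^n\E\re\Big(w\,
   \tr\big[(J(G_t(x))-J(G_t(x^i)))^*(G_t(x)-G_t(x^i))\big]\Big)\,.
\]
By~\eqref{eq:cone} and the assumption on $w$, this is at most $0$.
\end{proof}

The next lemma is the source of the asymmetry. We pay in full for guessing
Alice's messages, but we pay only a $1/m$ fraction of the length of Bob's.

\begin{lemma}\label{lem:growth}
Let $h$ be as in Theorem~\ref{thm:bernstein}, let $m,\theta$ be as in
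Lemma~\ref{lem:sector}, and put $k=2b+1$. If $|\arg w|\le\theta$, then
$|h(e^{-w})|\le2^{2a+k/(2m)}$.
\end{lemma}
\begin{proof}
Using teleportation and padding, we may assume that Alice sends exactly $2a$
classical bits, that Bob sends exactly $k$, and that Alice produces the output.
Let $\psi$ be the shared state. We restrict Alice's space to the support of her
marginal $\psi_\sA$.

Fix a string $s\in\{0,1\}^{2a}$. If we feed Bob the bits of $s$ in place of
Alice's messages, his operations compose to a measurement $\{F_y^t\}_t$ on his
share, whose outcome $t\in\{0,1\}^k$ lists his messages. If we feed Alice the
bits of $t$, then the event that she sends $s$ and accepts is described by an
operator $0\preceq E_x^t\preceq I$ on her share. The probability that Alice
sends $s$ and accepts in the actual protocol is therefore
$\sum_t\tr[(E^t_x\otimes F^t_y)\psi]=\tr(E(x)\,\omega_y)$, where
\[
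  E(x)=\bigoplus_tE_x^t\,,\qquad
  \omega_y=\bigoplus_t\tr_{\sB}\big[(I\otimes F_y^t)\psi\big]\,.
\]
Each $\omega_y$ is a density matrix. It satisfies $\omega_y\preceq2^k\sigma$
for the invertible density matrix $\sigma=2^{-k}\bigoplus_t\psi_\sA$. Define
$h_s(z)=\E_y\tr(T_zE(y)\,\omega_y)$. Then $h=\sum_sh_s$ as polynomials.

Let $q=2m$ and $p=q/(q-1)\in(1,2]$, and put
\[
  G(x)=\sigma^{1/(2q)}E(x)\,\sigma^{1/(2q)}\,,\qquad
  M_y=\sigma^{-1/(2q)}\omega_y\,\sigma^{-1/(2q)}\,.
\]
Since $0\preceq G(x)\preceq\sigma^{1/q}$, we have $\|G(x)\|_q\le1$. Also
$0\preceq M_y\preceq2^k\sigma^{1/p}$. The map $t\mapsto t^{p-1}$ is operator
monotone, so $M_y^{p-1}\preceq2^{k(p-1)}\sigma^{1/q}$. It follows that
\[
  \tr M_y^p\le2^{k(p-1)}\tr(M_y\sigma^{1/q})=2^{k(p-1)}\,,
\]
that is, $\|M_y\|_p\le2^{k/q}$. By H\"older's inequality and
Lemma~\ref{lem:sector},
\[
  |h_s(e^{-w})|=\big|\E_y\tr(T_{e^{-w}}G(y)\,M_y)\big|
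  \le2^{k/q}\big(\E_y\|T_{e^{-w}}G(y)\|_q^q\big)^{1/q}\le2^{k/q}\,.
\]
Summing over the $2^{2a}$ strings $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
The distribution $\xi_\rho^n$ is symmetric in the players, so assume $a\le b$.
Choose $m=\lceil(2b+1)/(a+1)\rceil$, which is at most $3(b+1)/(a+1)$. Then
\[
  \theta\ge\sqrt{2/m}\ge\sqrt{\frac{2(a+1)}{3(b+1)}}\,.
\]
Put $\Lambda=2(a+1)$, and consider the entire function
$\Phi(\zeta)=h(\exp(-e^\zeta))$. For real $\zeta$ it is a probability, so
$|\Phi(\zeta)|\le1$. On the strip $|\im\zeta|\le\theta$,
Lemma~\ref{lem:growth} gives $|\Phi(\zeta)|\le2^{2a+(a+1)/2}\le e^\Lambda$.
Hadamard's three-lines theorem, applied to each half of the strip, gives
$|\Phi(\zeta)|\le e^{\Lambda|\im\zeta|/\theta}$ there. Cauchy's estimate on a
disc of radius $\theta/\Lambda$ now shows that, for real $\zeta$,
\[
  |\Phi'(\zeta)|\le e\Lambda/\theta\le7\sqrt{(a+1)(b+1)}\,.
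\]
Finally, $\Phi'(\zeta)=h'(\rho)\,\rho\ln\rho$ at $\rho=\exp(-e^\zeta)$.
\end{proof}

The inequality degenerates at $\rho=0$, so we apply it near $\rho=1/2$ and pad
the inputs.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $g>n/100$, the claim is trivial for $c_0\le10^{-4}$. Assume $g\le n/100$,
which forces $n\ge10^4$. Put $n'=\lceil2n/3\rceil$ and
$\rho_\pm=(n-n'\pm4g)/n'$. Both values lie in $[0.4,0.6]$, where
$\rho\ln(1/\rho)\ge0.3$.

Given strings of length $n'$, Alice appends $n-n'$ copies of $1$, Bob appends
$n-n'$ copies of $-1$, and they run the protocol for $\ghd_{n,g}$. Let $h$
refer to this $(a,b)$-protocol. Under $\xi^{n'}_{\rho_\pm}$, the padded strings
have an inner product with mean $\pm4g$ and variance at most $n'\le g^2$. By
Chebyshev's inequality, it lies on the corresponding side of the gap with
probability at least $8/9$. Hence $h(\rho_+)\ge16/27$ and $h(\rho_-)\le11/27$.
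Theorem~\ref{thm:bernstein} gives
\[
  \frac5{27}\le\frac{8g}{n'}\cdot\frac{7}{0.3}\sqrt{(a+1)(b+1)}
  \le\frac{280\,g}{n}\sqrt{(a+1)(b+1)}\,.\qedhere
\]
\end{proof}

\section{The Two-Message Protocol}

We turn to the upper bound, and first explain why existing protocols fall short
of it.

\paragraph{The Amplitude Estimation Approach.}
Amplitude estimation finds an inner product to within $\eps$ using $O(1/\eps)$
sequential reflections. Each reflection costs a round trip and a logarithmic
number of qubits; see~\cite{GP26} for a recent account. The parallel algorithm
of Oshio, Wada and Yamamoto~\cite{OWY25} reaches nearly the same precision with
logarithmic query depth. Simulating it saves rounds, but their number still
grows with $1/\eps$, and each simulated query costs the two players equally.

\paragraph{The Symmetric Function Approach.}
Chakraborty et al.~\cite{CCHMPW22} and Suruga~\cite{Sur23} remove the
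logarithmic overhead of query simulation for symmetric functions. Their
protocols are built on amplitude amplification, and so they use many rounds.

\paragraph{The Phase Test.}
We use no amplification. The following lemma detects a correlation of order
$1/\sqrt{ab}$ in a single round trip. It is proved in
Section~\ref{sec:phase}.

\begin{lemma}[Phase test]\label{lem:phase}
Let $1\le a\le b$ be integers and let $N=ab$. There is a protocol on
$\pmo^N\times\pmo^N$ in which Alice sends $O(a)$ qubits, Bob replies with
$O(b)$ qubits, and Alice outputs a sign. For all $\rho\in[-1,1]$ with
$|\rho|\le2/\sqrt N$, the mean of her output under $\xi^N_\rho$ is within
$1/1000$ of $\varphi(\rho)$. Here $\varphi$ is an odd function with
$\varphi(\rho)\ge\rho\sqrt N/100$ for $0\le\rho\le2/\sqrt N$.
\end{lemma}

The test says nothing about large correlations, because a phase can wrap
around. We deal with this by running it at several scales at once.

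\begin{theorem}[Precise restatement of Theorem~\ref{thm:margin-inf}]
\label{thm:margin}
There is an absolute constant $C_0$ with the following property. If $f$ has
margin at least $\eps\in(0,1]$ and $(a+1)(b+1)\ge C_0/\eps^2$, then $f$ has an
$(a,b)$-protocol with at most two messages.
\end{theorem}
\begin{proof}
By symmetry, assume $a\le b$. For a shared Gaussian vector $w$, the signs of
$\ip{u_x}w$ and $\ip{v_y}w$ form a $\rho$-correlated pair, where
$\rho=\frac2\pi\arcsin\ip{u_x}{v_y}$. So the players can generate any number of
independent $\rho$-correlated pairs. They must find $\sign\rho$, given that
$|\rho|\ge\eps':=2\eps/\pi$.

Let $a'\le b'$ be powers of two with $a'b'\ge1/\eps'^2$. We describe a protocol
with messages of lengths $O(a')$ and $O(b')$. It runs the following tests in
parallel, on fresh pairs. Each test returns a sign or abstains.

In the \emph{sampling test}, Bob sends $O(b')$ of his signs, from which Alice
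estimates $\rho$ to within $1/(4\sqrt{b'})$ with probability at least $9/10$.
She returns the sign of the estimate if its modulus is at least
$1/(2\sqrt{b'})$. When the estimate is accurate, this test does not return a
wrong sign, and it does not abstain if $|\rho|\ge1/\sqrt{b'}$.

For $0\le j\le\log a'$, put $\eps_j=2^j/\sqrt{a'b'}$. \emph{Test $j$} runs
$O(j+1)$ copies of Lemma~\ref{lem:phase} with parameters $a'/2^j$ and $b'/2^j$,
and averages their outputs. It returns the sign of the average if its modulus
exceeds $1/200$. Suppose $|\rho|\le2\eps_j$. By Hoeffding's inequality, the
average is within $2/1000$ of $\varphi(\rho)$, except with probability
$2^{-j}/10$. In that case the test does not return a wrong sign, and it does
not abstain if $|\rho|\ge\eps_j$.

Alice consults the sampling test and then the tests $j=\log a',\dots,1,0$, in
this order, and outputs the first sign returned. If $|\rho|\ge1/\sqrt{b'}$, the
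sampling test decides. Otherwise $\eps_0\le|\rho|<\eps_{\log a'}$, so
$\eps_{j^*}\le|\rho|<2\eps_{j^*}$ for some $j^*$. Then all tests with
$j\ge j^*$ are within their range of validity, and test $j^*$ does not abstain.
The total error is at most $1/10+\sum_j2^{-j}/10<1/3$. Since
$\sum_j(j+1)2^{-j}$ converges, the messages have lengths at most $C_1a'$ and
$C_1b'$, for an absolute constant $C_1\ge1$.

It remains to meet the budgets exactly. If $a\ge C_1$, let $a'$ and $b'$ be the
largest powers of two not exceeding $a/C_1$ and $b/C_1$. Then
$a'b'\ge(a+1)(b+1)/(16C_1^2)\ge1/\eps'^2$, provided $C_0$ is large enough. If
$a<C_1$, then $b+1\ge C_0/((C_1+1)\eps^2)$, and it suffices for Bob to send
$O(1/\eps^2)$ of his signs.
\end{proof}

\section{Proof of the Phase Test Lemma}\label{sec:phase}

We now prove Lemma~\ref{lem:phase}, which completes the proof of
Theorem~\ref{thm:main}.

\subsection{Notation and Overview}

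Fix the angles
\[
  \alpha=\frac1{10\sqrt b}\,,\qquad\beta=\frac1{10\sqrt a}\,,
\]
and for $u,v\in\pmo$ define the rotations $U_u=e^{i\alpha uX}$ and
$V_v=e^{i\beta vY}$. We have
\begin{equation}\label{eq:P}
  U_u^*V_vU_u=e^{i\beta vP_u}\,,\qquad\text{where}\quad
  P_u=\cos(2\alpha)\,Y+u\sin(2\alpha)\,Z\,.
\end{equation}

\paragraph{The Geometric Phase.}
We use one carrier qubit for each coordinate. Alice rotates it by $U_{x_i}$,
Bob rotates it by $V_{y_i}$, and Alice undoes her rotation. The rotations do
not commute, and what remains includes a phase of order $\alpha\beta x_iy_i$.
These phases add up to a quantity of order $\rho\sqrt N$, which Alice reads
with a control qubit. Phases from noncommuting displacements are familiar from
trapped-ion gates~\cite{SM00}, and spreading a weak signal over many carriers
is familiar from coherent-state fingerprinting~\cite{AL14}.

\paragraph{The Need for Hiding.}
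Sent as they are, the carriers cost $N$ qubits each way. They can be
compressed, since the rotations are small. But rotating a \emph{pure} qubit by
a random angle $\pm\alpha$ creates entropy of order $\alpha^2\log(1/\alpha)$,
and we can afford only $O(\alpha^2)$. So we start each carrier $\sC$ in a state
$\Psi$ entangled with registers $\sA$ of Alice and $\sB$ of Bob. We want each
player's rotation to look, to the other player, like noise that was already
there. Our accounting follows Touchette's quantum information
cost~\cite{Tou15}.

The obvious requirement would be that $X\Psi=K\Psi$ and $Y\Psi=K'\Psi$, for
operators $K$ on $\sA$ and $K'$ on $\sB$. This is impossible: it gives
$XY\Psi=YX\Psi$, and hence $Z\Psi=0$. We will instead satisfy these identities
with squared error $2^{-j}$, using operators of squared norm $O(2^j)$, for many
values of $j$ at once. That turns out to be enough.

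\subsection{The Details}

\subsubsection*{Constructing the Hiding State}

Let $L=\lceil\log(2N)\rceil$ and $p_j=2^{-j-3}$ for $1\le j\le L$. Let $\pi$ be
the product distribution on $\{0,1\}^L$ whose $j$th bit is $1$ with probability
$p_j$. Define
\[
  \Psi=\sum_{r,s\in\{0,1\}^L}\sqrt{\pi(r)\pi(s)}\;
       \ket r_\sA\ket s_\sB\otimes W_{r,s}\ket0_\sC\,,\qquad
  W_{r,s}=Y^{s_L}X^{r_L}\cdots Y^{s_1}X^{r_1}\,.
\]
Thus the two players' bit flips alternate, with the rarest ones applied last.

\begin{claim}\label{clm:state}
The state $\Psi$ has the following properties.
\begin{enumerate}
\item[(P1)] $\Psi_\sC$ is diagonal, and $\lambda:=\tr(Z\Psi_\sC)\ge1/2$.
\item[(P2)] $\tr\sqrt{\Psi_{\sB\sC}}\le3$ and $\tr\sqrt{\Psi_{\sA\sC}}\le3$.
\item[(P3)] For each $1\le j\le L$, there are operators $K_j$ on $\sA$ and
  $K_j'$ on $\sB$, of squared norm at most $2^{j+3}$, such that
  $\|X\Psi-K_j\Psi\|^2\le2^{-j}$ and $\|Y\Psi-K_j'\Psi\|^2\le2^{-j}$.
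\end{enumerate}
\end{claim}
\begin{proof}
Both $X$ and $Y$ flip the standard basis, up to phases. So $\Psi_\sC$ is
diagonal and $\lambda=\prod_j(1-2p_j)^2\ge1-4\sum_jp_j\ge1/2$.

For (P2), note that $\tr\sqrt{\Psi_{\sB\sC}}$ is the sum of the Schmidt
coefficients of $\Psi$ across the cut between $\sA$ and $\sB\sC$. By the
triangle inequality for the trace norm, it is at most
$\sum_r\sqrt{\pi(r)}\le\exp(\sum_j\sqrt{p_j})<3$. The other cut is the same.

For (P3), let $e_j$ be the $j$th unit vector, and define
$K_j\ket{r\oplus e_j}=\sqrt{\pi(r)/\pi(r\oplus e_j)}\,\ket r$. Then
$\|K_j\|^2\le1/p_j$, and $K_j\Psi$ is obtained from $\Psi$ by replacing
$W_{r,s}$ with $W_{r\oplus e_j,s}$. Anticommutation gives
\[
  XW_{r,s}=(-1)^{s_j+\dots+s_L}\,W_{r\oplus e_j,s}\,.
\]
Hence $\|X\Psi-K_j\Psi\|^2\le4\sum_{l\ge j}p_l\le2^{-j}$. Define $K_j'$ in the
same way on $\sB$, and use
$YW_{r,s}=(-1)^{r_{j+1}+\dots+r_L}W_{r,s\oplus e_j}$.
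\end{proof}

\subsubsection*{Bounding the Entropy of a Rotation}

The next lemma converts approximations like (P3) into an entropy bound.

\begin{lemma}\label{lem:entropy}
Let $\Psi$ be a pure state on $\sQ\sQ'$, where $\sQ'$ has dimension $d$, and
suppose that $\tau=\Psi_{\sQ'}$ satisfies $\tr\sqrt\tau\le3$. Let $P$ be a
Hermitian unitary on $\sQ'$ and let $\eta\ge0$. Suppose that for each
$1\le j\le L$ there is an operator $K_j$ on $\sQ$ with $\|K_j\|^2\le2^{j+3}$
and $\|P\Psi-K_j\Psi\|^2\le2^{1-j}+\eta$. Then, for $0<\gamma\le1/2$,
\[
  \HH\big((1-\gamma)\tau+\gamma P\tau P\big)-\HH(\tau)
  =O\Big(\gamma+\gamma\,(2^{-L}+\eta)\log(d/\gamma)\Big)\,.
\]
\end{lemma}
\begin{proof}
Put $\sigma=(1-\gamma)\tau+\gamma I/d$. Every state $\omega$ satisfies
$\HH(\omega)\le-\tr(\omega\log\sigma)$. Moreover
$-\tr(\tau\log\sigma)\le\HH(\tau)+2\gamma$. So the quantity to be bounded is at
most $2\gamma-\gamma\tr(P\tau P\log\sigma)$.

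Let $\Pi_k$ project onto the eigenspaces of $\tau$ with eigenvalue less than
$2^{-k}$, and let $k^*=\lceil\log(d/\gamma)\rceil$. On an eigenspace of $\tau$
with eigenvalue $t$, the eigenvalue of $\sigma$ is at least
$\max\{t/2,\gamma/d\}$. Therefore
\[
  -\log\sigma\preceq2I+\sum_{k=1}^{k^*}\Pi_k\,.
\]
We have $\|\Pi_k\Psi\|^2=\tr(\tau\Pi_k)\le2^{-k/2}\tr\sqrt\tau$, and $K_j$
commutes with $\Pi_k$. Taking $j=\min\{L,\lceil k/4\rceil\}$, we get
\[
  \tr(P\tau P\,\Pi_k)=\|\Pi_kP\Psi\|^2
  \le2\cdot2^{j+3}\cdot3\cdot2^{-k/2}+2(2^{1-j}+\eta)
  =O(2^{-k/4}+2^{-L}+\eta)\,.
\]
Now sum over $k\le k^*$.
\end{proof}

Return to our state $\Psi$, and let $u,v$ be uniform signs. Define
\begin{align*}
  \tau_u&=U_u\Psi_{\sB\sC}U_u^*\,,\qquad\bar\tau=\E_u\tau_u\,,\qquad
  \chi_1=\HH(\bar\tau)-\HH(\Psi_{\sB\sC})\,,\\
  \chi_2&=\E_u\HH\big(\E_vV_vU_u\Psi_{\sA\sC}U_u^*V_v^*\big)
          -\HH(\Psi_{\sA\sC})\,.
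\end{align*}
These measure how much each rotation reveals to the other player.

\begin{claim}\label{clm:chi}
We have $N\chi_1=O(a)$ and $N\chi_2=O(b)$.
\end{claim}
\begin{proof}
We apply Lemma~\ref{lem:entropy} twice, using Claim~\ref{clm:state}. Both times
$d=2^{L+1}\le8N$ and $\gamma=\Omega(1/N)$. So $\log(d/\gamma)=O(\log2N)$ and
$2^{-L}\log(d/\gamma)=O(1)$.

First, $\bar\tau=(1-\gamma)\Psi_{\sB\sC}+\gamma X\Psi_{\sB\sC}X$ with
$\gamma=\sin^2\alpha$. The lemma with $P=X$ and $\eta=0$ gives
$\chi_1=O(\alpha^2)=O(1/b)$.

Second, fix $u$ and conjugate the state in the definition of $\chi_2$ by
$U_u^*$. By~\eqref{eq:P}, this gives
$(1-\gamma)\Psi_{\sA\sC}+\gamma P_u\Psi_{\sA\sC}P_u$ with
$\gamma=\sin^2\beta$. Since $\|P_u-Y\|\le2\alpha$, the lemma applies with
$P=P_u$, the operators $K'_j$, and $\eta=8\alpha^2$. As $N\le b^2$, we have
$\alpha^2\log(2N)=O(1)$. Hence $\chi_2=O(\beta^2)=O(1/a)$.
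\end{proof}

\subsubsection*{Computing the Phase}

We first analyze an \emph{ideal} protocol, in which the carriers are sent
uncompressed. Alice has a control qubit $\sM$, whose basis states we label by
$\mu\in\pmo$.
\begin{enumerate}
\item The players prepare the state
  \[
    \Theta^x=\frac1{\sqrt2}\sum_{\mu\in\pmo}\ket\mu_\sM\otimes
             \bigotimes_{i=1}^NU_{\mu x_i}\Psi\,,
  \]
  with Alice holding $\sM\sA^N$ and Bob holding $\sB^N\sC^N$.
\item Bob applies $V_{y_i}$ to the $i$th carrier, and transfers $\sC^N$ to
  Alice.
\item Controlled on $\sM$, Alice applies $U_{\mu x_i}^*$ to the $i$th carrier.
  She measures the observable $i\ket1\bra{-1}-i\ket{-1}\bra1$ on $\sM$ and
  outputs the result.
\end{enumerate}
Just before the measurement, the state is
$\frac1{\sqrt2}\sum_\mu\ket\mu\otimes\Gamma_\mu$, where
$\Gamma_\mu=\bigotimes_i\exp(i\beta y_iP_{\mu x_i})\Psi$. The output therefore
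has mean $\im\langle\Gamma_{-1}|\Gamma_1\rangle$. From~\eqref{eq:P},
\[
  P_u-P_{-u}=2u\sin(2\alpha)Z\,,\qquad
  P_{-u}P_u=\cos(4\alpha)I+iu\sin(4\alpha)X\,.
\]
Expanding the exponentials and using (P1), we obtain
\[
  \bra\Psi e^{-i\beta vP_{-u}}e^{i\beta vP_u}\ket\Psi=1-\nu+i\kappa uv\,,
  \qquad
  \nu=2\sin^2\beta\,\sin^2(2\alpha)\,,\quad
  \kappa=\lambda\sin(2\alpha)\sin(2\beta)\,.
\]
The coordinates are independent under $\xi^N_\rho$, so the ideal output has
mean
\[
  \varphi(\rho):=\im\,(1-\nu+i\kappa\rho)^N\,.
\]
This function is odd. Since $\alpha\beta=1/(100\sqrt N)$, we have
$N\nu\le0.0008$ and $0.019\le\kappa\sqrt N\le0.04$. Let
$0\le\rho\le2/\sqrt N$, so that $N\kappa\rho\le0.08$. The number
$(1-\nu+i\kappa\rho)^N$ has modulus at least $0.999$. Its argument is
$N\arctan(\kappa\rho/(1-\nu))$, which lies between $0.99N\kappa\rho$ and
$1.01N\kappa\rho$. Hence
\begin{equation}\label{eq:signal}
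  \varphi(\rho)\ge0.9N\kappa\rho\ge\rho\sqrt N/100\,.
\end{equation}

\subsubsection*{Compressing the Two Messages}

Fix a small constant $\delta>0$. We implement Step~1 using
Fact~\ref{fact:jrs} with $\sigma=\bar\tau^{\otimes N}$. Since
$\E_u\DD(\tau_u\|\bar\tau)=\chi_1$, each $\DD(\tau_u\|\bar\tau)$ is at most
$2\chi_1$. Bob's marginal of $\Theta^x$ is
$\E_\mu\bigotimes_i\tau_{\mu x_i}$. By convexity and additivity, its relative
entropy with respect to $\sigma$ is at most $2N\chi_1=O(a)$. So a first message
of $O(a)$ bits prepares $\Theta^x$ to within trace distance $\delta$, for every
$x$.

For the transfer in Step~2, Alice reversibly computes each $u_i=\mu x_i$ into a
fresh register $\sA'$, and Bob copies each $y_i$ into a fresh register $\sB'$.
They then apply Fact~\ref{fact:qsr} for the state
\[
  \Omega=\frac12\sum_{u,v\in\pmo}
     \ket{u,v}_\sR\ket u_{\sA'}\ket v_{\sB'}\otimes V_vU_u\Psi\,,
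\]
with $\sS=\sB\sB'$ and $\sT=\sA\sA'$. Afterwards, Alice uncomputes the
registers $\sA'$.

To find the cost, note that tracing out $\sR$ makes $\sA'$ and $\sB'$
classical, and that the rotations do not affect $\Psi_\sA$ or $\Psi_\sB$. Thus,
in the state $\Omega$,
\[
  \HH(\sC|\sA\sA')=\chi_2+\HH(\Psi_{\sA\sC})-\HH(\Psi_\sA)\,,\qquad
  \HH(\sC|\sB\sB')=\chi_1+\HH(\Psi_{\sB\sC})-\HH(\Psi_\sB)\,.
\]
As $\Psi$ is pure, $\HH(\Psi_{\sA\sC})=\HH(\Psi_\sB)$ and
$\HH(\Psi_{\sB\sC})=\HH(\Psi_\sA)$. The two conditional entropies therefore sum
to $\chi_1+\chi_2$. By Claim~\ref{clm:chi}, the second message has
$O(a+b+\sqrt{ab})=O(b)$ qubits.

We must check that the transfer preserves the coherence of $\sM$. Suppose that
Step~1 is ideal and that $(x,y)$ is uniform. For the analysis, let a register
$\sI$ hold a coherent record of the inputs. Substituting $x=\mu u$, the state
just before the transfer is
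\[
  2^{-N}\sum_{u,y\in\pmo^N}
  \Big(\frac1{\sqrt2}\sum_\mu\ket\mu_\sM\ket{\mu u,y}_\sI\Big)
  \ket u_{\sA'^N}\ket y_{\sB'^N}\otimes\bigotimes_{i=1}^NV_{y_i}U_{u_i}\Psi\,.
\]
The vectors in parentheses are orthonormal as $(u,y)$ varies. So this state is
$\Omega^{\otimes N}$, up to an isometry from $\sR^N$ to $\sM\sI$. The transfer
acts on neither $\sM$ nor $\sI$, and so it changes the state by at most
$\delta$ in trace distance. Measuring $\sI$ in the standard basis commutes with
the transfer and yields classical uniform inputs. Hence the transfer has error
at most $\delta$, on average over uniform $(x,y)$, on a state that includes
$\sM$.

\subsubsection*{Putting the Pieces Together}

Let $e(x,y)\le2$ be the absolute difference between the mean outputs of the
compressed and ideal protocols on input $(x,y)$. The two compression steps
together have average error at most $2\delta$ in trace distance. So
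$\E_{\xi^N_0}e\le4\delta$, and hence $\E_{\xi^N_0}e^2\le8\delta$. The density
of $\xi^N_\rho$ with respect to $\xi^N_0$ has second moment $(1+\rho^2)^N$,
which is at most $\exp(4)$ when $|\rho|\le2/\sqrt N$. By the Cauchy--Schwarz
inequality,
\[
  \E_{\xi^N_\rho}e\le\exp(2)\sqrt{8\delta}\le1/1000\,,
\]
once $\delta$ is a sufficiently small absolute constant. Together
with~\eqref{eq:signal} and the bounds on the two message lengths, this proves
Lemma~\ref{lem:phase}. \qed

\end{document}
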